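# Single-shot statistics and dynamics of quantum dark solitons of impenetrable bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations with eight particles have shown that position measurements on type II eigenstates of the Lieb–Liniger model reveal soliton-like phase flips even at infinite repulsion. We solve this problem for impenetrable bosons in the limit of large particle number $N$, for any fixed number of holes. Each hole produces exactly one flip in the wave function of the last unmeasured particle. We find the limit laws of the positions and widths of the flips and of the winding number. On a ring of length $L$, the width of a gray flip is $L\exp(-Y\sqrt{\ln N})$ with an explicit random $Y$, far larger than the scale $L/N$ suggested by the simulations. The soliton positions are explicit functions of the particle positions, and repeated measurements of them follow the quantum dynamics of free particles, uniformly in time. The accuracy with which one image can locate a soliton obeys an arcsine law.

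## I. Introduction

A dark soliton of a repulsive Bose gas is a density notch across which the phase changes abruptly. Its many-body counterparts are the type II, or hole, excitations of the Lieb–Liniger model [1]. These eigenstates have uniform mean density, so a soliton can be seen in them only in a single realization of an experiment.

Syrwid and Sacha [2] simulated such realizations. They found that after $N-1$ particles are detected, the wave function of the last one has a soliton profile. Syrwid, Brewczyk, Gajda and Sacha [3] extended the simulations, with $N\le 8$, to time evolution and to impenetrable bosons. For impenetrable bosons they observed one phase flip per hole, a random winding number and a random distance between two flips. They assigned the length scale $L/N$ to the flips and followed them for a short time.

At weak coupling, larger systems have since been treated with a mean-field ansatz [4]. At strong coupling, much is known about the *mean* density of superpositions of hole states [5–7]. In particular, Shamailov and Brand [6] described its spreading as that of a massive particle, and Sarvi, Vianello and Caux [7] recently constructed long-lived multi-hole packets. The mean density does not tell us whether one image contains a soliton. This is a real question for impenetrable bosons, where a hole displaces a single particle while particle numbers in long arcs fluctuate by order $\sqrt{\ln N}$.

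Here we obtain what are, to our knowledge, the first large-$N$ laws for these single shots.

* Theorem 1 proves that there is one flip per hole and gives the statistics of the flips. It also corrects the scale $L/N$.
* Theorem 2 identifies the soliton positions as observables and gives their multi-time statistics at arbitrary times.
* Theorem 3 gives the optimal accuracy of a single image.

The wave functions are built from coefficients of the characteristic polynomial of a random unitary matrix. These coefficients are related to critical multiplicative chaos [8], and conditionally Gaussian limits are known for slowly growing indices [9]. The middle coefficient tends to zero in probability although its second moment is one [8]. A hole state weights configurations by the squared coefficient, so it lives on rare configurations that such limit theorems do not describe. We reach them by size biasing, an idea from branching processes [10]. The divergence of the weights $W_a$ below is a quantitative finite-$N$ relative of Bufetov's theorem that the sine process has excess one [11].

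Section II sets up the model and the probabilistic tools. Section III treats the phase flips, Sec. IV the soliton positions, and Sec. V concludes.

## II. Lieb–Liniger model

### A. Bethe ansatz solution for impenetrable bosons

We take $N$ bosons on a ring of length $L$, with $2m=\hbar=1$ and infinite contact repulsion, and write $z_j=e^{2\pi ix_j/L}$. Integrals over the unit circle use normalized arc length. We write $\|F\|$ for the $L^2$ norm, $[F]_m=\int z^{-m}F$ for a Fourier coefficient, and $\Delta$ for the Vandermonde determinant.

An $s$-hole eigenstate is labelled by an $s$-element set $H\subset\{0,\dots,N+s-1\}$. Its quasi-momenta are

$$k_m=\frac{2\pi}{L}\Big(m-q-\frac{N-1}{2}\Big),\qquad 0\le m<N+s,\quad m\notin H.$$

Here $q$ of the excited particles sit at the left Fermi point and $s-q$ at the right one. We keep $s$ and $q$ fixed.

A superposition is described by a normalized wave function of the holes,

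$$f(v_1,\dots,v_s)=\frac1{\sqrt{s!}}\sum_H f_H\det(v_a^m)_{a\le s,\,m\in H}.$$

With $\Lambda_n(z)=\prod_{j\le n}(z-z_j)$, the corresponding state is

$$\Psi_f=\frac{|\Delta(z_1,\dots,z_N)|}{\sqrt{N!}\,\prod_j z_j^{q}}\,A_f(\Lambda_N),\qquad A_f(\Lambda)=\sum_H\bar f_H\det\big([z^i\Lambda]_m\big)_{0\le i<s,\,m\in H}.\tag{1}$$

To see this, compare the coefficients of $\det(v_a^m)_{m\in H}$ in the identity $\Delta(z,v)=\Delta(z)\det\big(v_a^i\Lambda_N(v_a)\big)$. The determinant in (1), multiplied by $\Delta(z)$, equals $\pm\det(z_j^m)_{m\notin H}$. A single $H$ therefore gives Girardeau's normalized eigenfunction [12], and $f\mapsto\Psi_f$ is an antilinear isometry.

The energy is a constant minus $\sum_{m\in H}k_m^2$. Hence, up to a global phase,

$$e^{-it\hat H}\Psi_f=\Psi_{\exp(-it\hat H_0)f},\tag{2}$$

where $\hat H_0$ describes $s$ free fermions whose orbital $v^m$, $m\in\mathbb Z$, has energy $k_m^2$.

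We call a sequence of states *admissible* if two conditions hold.

* All modes in $f$ lie within a fixed distance of finitely many integers $n_i(N)$, where $n_i/N\to p_i$ and the $p_i\in(0,1)$ are distinct.
* The coefficients $f_H$, labelled relative to the $n_i$, converge.

This class contains eigenstates as well as wave packets. For such states $|f|^2$ converges weakly to a probability density $\rho$, obtained by dropping the terms with frequencies of order $N$. Since $\rho$ is a trigonometric polynomial, it is positive almost everywhere.

An admissible state is *gray* if $p_i+p_j\ne1$ for all $i,j$, including $i=j$. It is *symmetric* if it is an eigenstate with $H$ invariant under $m\mapsto N+s-1-m$. The completely dark single and double solitons of [3] are symmetric.

### B. A reference ensemble for position measurements

Let $\alpha_1,\alpha_2,\dots$ be independent, with $\alpha_k$ having density $\frac k\pi(1-|\alpha|^2)^{k-1}$ on the unit disc. Then $\mathbb E|\alpha_k|^2=1/(k+1)$. Let $\eta$ be independent and uniform on the circle. For $|z|=1$ define the polynomials

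$$F_0=1,\qquad F_k=F_{k-1}-\alpha_kz^k\bar F_{k-1},\qquad \Lambda=F_{n-1}-\eta z^n\bar F_{n-1}.\tag{3}$$

We use two known facts.

* The zeros of $\Lambda$ lie on the circle and have the ground-state density $|\Delta|^2/n!$ [13]. Thus $\Lambda$ represents $\Lambda_n$, up to an irrelevant phase.
* The zeros of $z^k\bar F_k$ have density $|\Delta|^2/\pi^k$ in the disc [14].

The second fact and the standard formula for determinantal correlation functions give, for $u_1,\dots,u_r$ on the circle,

$$|\Delta(u)|^2\,\mathbb E\prod_{a=1}^r|F_k(u_a)|^2=\frac{k!}{(k+r)!}\det\Big(\sum_{j=0}^{k+r-1}(j+1)(u_a\bar u_b)^j\Big)_{a,b}.\tag{4}$$

By Hadamard's inequality this is at most $Ck^r$. For distinct points it is asymptotic to $(k/2)^r$, because the off-diagonal entries are $O(k)$. Its integral $Z_k^{(r)}$ over $u$ is therefore also asymptotic to $(k/2)^r$.

**Lemma 1.** *Let $X_k=\prod_a|F_k(u_a)|^2$, with $|u_a-u_b|\ge\delta$ for $a\neq b$ and $\delta\le2$. There is a constant $C_0$, depending only on $r$, such that for $C_0/\delta\le k\le M$,*

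$$\mathbb E[X_M\mid\alpha_1,\dots,\alpha_k]=(M/k)^rX_k\,e^{O(1/(k\delta))}.$$

*Proof.* Put $\beta_a=u_a^{k+1}\bar F_k(u_a)/F_k(u_a)$ and $\alpha=\alpha_{k+1}$. One step of (3) multiplies $F_k(u_a)$ by $1-\alpha\beta_a$ and replaces $\beta_a$ by

$$\beta_a'=u_a\beta_a\,\frac{\overline{1-\alpha\beta_a}}{1-\alpha\beta_a}.\tag{5}$$

Averaging over the rotation-invariant variable $\alpha$ gives

$$\mathbb E_\alpha X_{k+1}=X_k\Big(1+\frac1k\Big|\sum_a\beta_a\Big|^2+O(k^{-2})\Big),\qquad \mathbb E_\alpha X_{k+1}\beta_a'\bar\beta_b'=X_k\,u_a\bar u_b\,\beta_a\bar\beta_b\,\big(1+O(k^{-1})\big).$$

Consequently

$$\tilde X_k=X_k\Big(1+\frac1k\sum_{a\ne b}\frac{\beta_a\bar\beta_b}{1-u_a\bar u_b}\Big)$$

satisfies $\mathbb E_\alpha\tilde X_{k+1}=\tilde X_k\big(1+r/k+O(1/(k^2\delta))\big)$. Iterate, and use $\tilde X_k/X_k=1+O(1/(k\delta))$. ∎

Fix $r$ and $M<n$. The *reference law* $\mathsf R$ of $(u,\alpha,\eta)$ is obtained by taking $u$ uniform and weighting by $|\Delta(u)|^2X_M/Z_M^{(r)}$. The points $u_a$ play the role of vacancies in the gas. The variables $\eta$ and $\alpha_k$ with $k>M$ keep their original laws.

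The marginal of $(\alpha,\eta)$ under $\mathsf R$ has density

$$T=\frac1{Z_M^{(r)}}\int|\Delta(u)|^2X_M\,du$$

relative to the original law. Define

$$g=\prod_b(z-u_b),\qquad g_a=\frac g{z-u_a},\qquad W_a=\frac2M\|g_aF_M\|^2,\qquad h_a=\frac{g_aF_M}{\|g_aF_M\|},$$

and put $S_a(k)=\ln(|F_k(u_a)|/k)$ and $\sigma=\sqrt{\frac12\ln M}$. Given all the other variables, $u_a$ has density $|h_a|^2$. The symbols $O_P$ and $o_P$ refer to probability under $\mathsf R$.

**Lemma 2.** *Under $\mathsf R$, as $M\to\infty$, the following hold.*

*(i) The $u_a$ become independent and uniform. The processes $S_a(\lfloor M^\tau\rfloor)/\sigma$, $0\le\tau\le1$, converge to independent standard Brownian motions $B_a$, independent of $u$.*

*(ii) $\ln W_a=2\max_{k\le M}S_a(k)+o_P(\sigma)$. In particular $W_a\to\infty$ in probability.*

*(iii) $\|gF_M\|^2=O_P(M)$, $\int|z-u_a|^2|h_a|^2=o_P(1)$, and $\int|h_ah_b|=o_P(1)$ for $a\ne b$. Moreover,*

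$$T=(1+o_P(1))\,r!\,|\Delta(u)|^{-2}\prod_aW_a.\tag{6}$$

*(iv) With $\epsilon_M=\exp[-(\ln M)^{1/3}]$, the integral of $|h_a|^2$ over $\{|h_a|^2>M\epsilon_M\}$ is $o_P(1)$.*

*Proof.* (i) By (4), the density of $u$ tends to one. Condition on distinct $u_1,\dots,u_r$; constants may now depend on them.

By Lemma 1, any fixed number of initial steps has a bounded density relative to its original law, and so contributes $O_P(1)$. For larger $k$, the conditional law of $\alpha=\alpha_{k+1}$ has relative density $(1+O(1/k))\prod_b|1-\alpha\beta_b|^2$.

Expand in $\alpha$ and use $\mathbb E\ln|1-\alpha|=0$. The increments $\ln|1-\alpha\beta_a|$ have conditional means and covariances

$$\frac1k\sum_b\operatorname{Re}\beta_a\bar\beta_b+O(k^{-3/2}),\qquad \frac1{2k}\operatorname{Re}\beta_a\bar\beta_b+O(k^{-3/2}),$$

and fourth moments $O(k^{-2})$.

For $a\ne b$, (5) gives $|\beta_a'\bar\beta_b'-u_a\bar u_b\beta_a\bar\beta_b|\le C|\alpha_{k+1}|$. Summation by parts then bounds all partial sums of $\sum_k\beta_a\bar\beta_b/k$ by $C(1+\sum_k|\alpha_k|/k)$, which has bounded mean. Only the diagonal terms remain. They give drift $\ln k$ and variance $\frac12\ln k$. The martingale functional central limit theorem proves (i).

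(ii) For the upper bound, let $d(z)$ be the smallest mutual distance among $z,u_1,\dots,u_r$. Put $k=k(z)=\min\{M,\lceil C_0/d(z)\rceil\}$, with the constant $C_0$ for $r+1$ points. Lemma 1 and (4) give

$$\mathbb E_{\mathsf R}\Big[\frac{|F_M(z)|^2}{|F_k(u_a)|^2}\,\Big|\,u\Big]\le\frac{CM}{k^{r+1}}\,\mathbb E\Big[|F_k(z)|^2\prod_{b\ne a}|F_k(u_b)|^2\Big]\le\frac{CM}{k\,|g_a(z)|^2}.$$

Since $\int k(z)\le C\ln M$, it follows that

$$\int|g_aF_M|^2\,e^{-2S_a(k(z))}=O_P(M\ln M).\tag{7}$$

This proves the upper bound.

For the lower bound, condition only on the $u_b$ with $b\ne a$, and let $X_k'=\prod_{b\ne a}|F_k(u_b)|^2$. The event $\|g_aF_M\|^2/M\le\varepsilon\|g_aF_k\|^2/k$ does not involve $u_a$. After integrating out $u_a$, its probability is at most

$$\varepsilon\,\frac Mk\,\frac{\mathbb E\big[\|g_aF_k\|^2X_M'\big]}{\mathbb E\big[\|g_aF_M\|^2X_M'\big]}\le C\varepsilon$$

for large $k$, again by Lemma 1 and (4). Cauchy–Schwarz gives $|g_a(u_a)F_k(u_a)|^2\le(k+r)\|g_aF_k\|^2$. Thus $W_a\ge\varepsilon e^{2S_a(k)}/C$ outside that event. Apply this to $k=\lfloor M^{j/l}\rfloor$, $j=1,\dots,l$. Then let $l\to\infty$, using (i) and the continuity of $B_a$.

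(iii) We have $\mathbb E_{\mathsf R}\|gF_M\|^2=Z_M^{(r+1)}/Z_M^{(r)}=O(M)$. Hence $\|gF_M\|/\|g_aF_M\|=o_P(1)$, which is the second claim. The third follows from Cauchy–Schwarz and

$$|u_a-u_b|\,|g_ag_b|\le|g|\,(|g_a|+|g_b|).$$

The coefficient matrix of $g_1,\dots,g_r$ has determinant $\pm\Delta(u)$. Andréief's identity therefore gives $Z_M^{(r)}T=r!\,|\Delta(u)|^{-2}\det\langle g_aF_M,g_bF_M\rangle$, and (6) follows.

(iv) The mean of the integral equals $\mathsf R(|h_a(u_a)|^2>M\epsilon_M)$. This is the probability that $2|g_a(u_a)|^2e^{2S_a(M)}>\epsilon_MW_a$. It tends to zero by (i) and (ii), because $B_a(1)<\max B_a$ almost surely and $\ln\epsilon_M=o(\sigma)$. ∎

### C. Amplitudes of the vacancies

The wave functions will be expressed through

$$\Gamma_a(m)=[g_a\Lambda]_m/\sqrt{W_a}.$$

Let $\mathbb E'$ denote expectation conditional on $u,\eta,\alpha_1,\dots,\alpha_M$.

**Lemma 3.** *One can choose $M=M(n)$, with $M/n\to0$ and $\ln M/\ln n\to1$, so that the following holds. Take finitely many modes $m$ with $m/n\to p(m)\in(0,1)$, where modes with the same limit have constant differences. The conditional law of all the $\Gamma_a(m)$ is asymptotically centered Gaussian, meaning that its bounded-Lipschitz distance from the centered Gaussian law with the same covariance is $o_P(1)$. Moreover,*

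$$\mathbb E'\,\Gamma_a(m)\overline{\Gamma_b(m')}=\delta_{ab}\,\delta_{p(m),p(m')}\,u_a^{m'-m}+o_P(1),\tag{8}$$

*and $\mathbb E'\,\Gamma_a(m)\Gamma_b(m')=o_P(1)$ unless $a=b$ and $p(m)+p(m')=1$. Finally, $[g\Lambda]_m=O_P(1)$.*

*Proof.* Iterating (3) gives $F_{n-1}=UF_M+V\bar F_M$. Here $U$ and $V$ collect the terms with even and odd $d$, respectively, in

$$\sum_{d\ge0}(-1)^d\sum_{n>k_1>\dots>k_d>M}\alpha_{k_1}\bar\alpha_{k_2}\alpha_{k_3}\cdots\;z^{k_1-k_2+k_3-\cdots}.\tag{9}$$

We first study $Y_a(m)=[g_aF_{n-1}]_m/\sqrt{W_a}$.

*Gaussian limit.* Take $M=\lfloor\varepsilon n\rfloor$ with fixed $\varepsilon$, and put $\lambda=\ln(n/M)$. The term of order $d\ge1$ in $Y_a(m)$ is a multilinear form in the variables $\zeta_k=\sqrt{k+1}\,\alpha_k$ and their conjugates. Its kernel is

$$K=\pm\sqrt{M/2}\;\mathbf 1_{k_1>\dots>k_d}\prod_i(k_i+1)^{-1/2}\;[h]_{m-k_1+k_2-\cdots},$$

where $h=h_a$ for even $d$ and $h=h_a\bar F_M/F_M$ for odd $d$. Summing first over $k_1$ shows that, for any $h\in L^2$,

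$$\|K\|_{\ell^2}^2\le\|h\|^2\lambda^{d-1}/(d-1)!.\tag{10}$$

It therefore suffices to treat finitely many orders.

We may realize $\alpha_k$ as $\gamma_k/(|\gamma_k|^2+E_k)^{1/2}$, where $\gamma_k$ is a standard complex Gaussian and $E_k$ is an independent sum of $k$ unit exponentials. Then $\mathbb E|\zeta_k-\gamma_k|^2\to0$. Terms with different index sets are orthogonal, so replacing $\zeta_k$ by $\gamma_k$ changes each order by $o(1)$ in $L^2$.

We now use the fourth-moment theorem [15]. It states that finitely many Gaussian multilinear forms of fixed orders and bounded variances are jointly asymptotically Gaussian if all nontrivial self-contractions of their symmetrized kernels tend to zero. Such a contraction is a matrix product $KK^{\mathsf T}$, whose norm is at most $\|K\|_{\rm op}\|K\|_{\ell^2}$. Symmetrization and passage to real and imaginary parts cost only constants. So it is enough to prove $\|K\|_{\rm op}\to0$ for every splitting of the $d$ indices into two nonempty groups.

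Omit the ordering indicator for the moment. On unit vectors $x,y$, the bilinear form of $K$ is $\pm\sqrt{M/2}\int z^{-m}h\,\hat x\hat y$, where

$$\hat x=\sum_kx_k\prod_i(k_i+1)^{-1/2}z^{\pm k_i}.$$

For a group of $l$ indices, Cauchy–Schwarz gives $\|\hat x\|^2\le\lambda^{l-1}/M$. The operator norm is thus at most $C\|h\|_\infty/\sqrt M$.

To restore the ordering, write $\mathbf 1_{k>k'}=\int w^{k-k'}\sum_{j=1}^nw^{-j}$. The sum has $L^1$ norm $O(\ln n)$, and the factor $w^{k-k'}$ acts by diagonal unitaries. Hence

$$\|K\|_{\rm op}\le C(\ln n)^{d-1}\|h\|_\infty/\sqrt M.$$

Apply this bound to the part of $h$ with $|h|^2\le M\epsilon_M$. Apply (10) and Lemma 2(iv) to the rest. This gives $\|K\|_{\rm op}=o_P(1)$.

All these bounds are uniform in $m$. By a diagonal argument, the Gaussian approximation persists for some $\varepsilon=\varepsilon_n\to0$ with $\varepsilon_n\ge1/\ln n$. We fix this choice. The term of order zero then vanishes, since $m>M+r$.

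*Covariances.* Apart from $[U]_0=1$, the coefficients of $U$ and $V$ are centered and mutually orthogonal, and the product of any two has mean zero. Their nonzero variances are given by

$$\mathbb E|[U]_i|^2=\frac{n-1-M-i}{n(M+2)}\quad(0<i<n-M),\qquad \mathbb E|[V]_i|^2=\frac{n+1+M-i}{n(M+2)}\quad(M<i<n).$$

These formulas follow by downward induction from $M=n-1$. Indeed, lowering $M$ by one replaces $(U,V)$ by $(U-\bar\alpha_Mz^{-M}V,\;V-\alpha_Mz^MU)$.

Only indices with $|i-m|\le M+r$ contribute to $Y_a(m)$. For them, both variances are $(1-p(m)+o(1))/M$. Parseval's identity gives

$$\mathbb E'\,Y_a(m)\overline{Y_b(m')}=(1-p(m))\int z^{m'-m}h_a\bar h_b+o(1),\qquad \mathbb E'\,Y_a(m)Y_b(m')=0.$$

The integral vanishes for large $n$ if $p(m)\ne p(m')$. Otherwise it equals $\delta_{ab}u_a^{m'-m}+o_P(1)$, by Lemma 2(iii).

Since $\bar g_a$ is a unimodular constant times $z^{1-r}g_a$, the last step of (3) gives

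$$\Gamma_a(m)=Y_a(m)-\eta\,\omega_a\,\overline{Y_a(n+r-1-m)},\qquad|\omega_a|=1,$$

with $\omega_a$ depending only on $u$. The two terms contribute the factors $1-p$ and $p$ to (8), and the claim about unconjugated products also follows. The same variance calculation with $g$ in place of $g_a$ gives $\mathbb E'|[g\Lambda]_m|^2\le C\|gF_M\|^2/M=O_P(1)$. ∎

The second moments left unspecified in Lemma 3 are bounded. We pass to subsequences along which they converge in law jointly with $u$ and the $B_a$. None of our conclusions depends on the subsequence.

We also use two elementary facts.

* A polynomial in jointly Gaussian variables that has positive second moment is almost surely nonzero.
* If probability densities converge in law to a variable of mean one, they are uniformly integrable. Joint limits under the weighted laws are then obtained by weighting with the limiting density.

## III. Phase flips in the strong interaction regime

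Measure $N-1$ positions in the state $\Psi_f$. By (1), the last particle has the wave function

$$\phi(v)\propto v^{-q}\,|\Lambda_{N-1}(v)|\,P(v),\qquad P(v)=A_f\big((z-v)\Lambda_{N-1}\big).$$

The polynomial $P$ has degree at most $s$. Apart from the factor $v^{-q}$, it carries all the phase of $\phi$.

Write its zeros as $w_a=e^{-\kappa_a+i\theta_a}$. Then

$$\frac d{d\theta}\arg(e^{i\theta}-w_a)=\frac12+\frac12\,\frac{\sinh\kappa_a}{\cosh\kappa_a-\cos(\theta-\theta_a)}.$$

For small $\kappa_a$, the second term is a Lorentzian of area $\pi\operatorname{sgn}\kappa_a$. It describes a phase flip at $\theta_a$ of width $\xi_a=L|\kappa_a|/2\pi$. If $\kappa_a=0$, the flip is an exact node with a jump of $\pi$. When there are no such nodes, the winding number is $J=\#\{a:\kappa_a>0\}-q$.

**Theorem 1.** *For admissible $s$-hole states, the following hold as $N\to\infty$.*

*(a) With probability tending to one, $P$ has $s$ zeros, and all $\kappa_a\to0$ in probability. The flip positions converge in law to the following random set: draw $s$ points from $\rho$, add an independent uniform point, and delete one of the $s+1$ points at random.*

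*(b) For gray states, order the flips by decreasing width. Then*

$$\Big(\frac{\ln(L/\xi_a)}{\sqrt{\frac12\ln N}}\Big)_{a=1}^s\longrightarrow\big(G_{(a)}-G_{(0)}\big)_{a=1}^s$$

*in law, where $G_{(0)}<\dots<G_{(s)}$ are the ordered absolute values of $s+1$ independent standard real Gaussians. The signs of the $\kappa_a$ become independent and fair, so $J+q$ converges to the binomial law with parameters $s$ and $\frac12$.*

*(c) For symmetric states, all $s$ flips are exact nodes with probability tending to one.*

*Proof.* Use $\mathsf R$ with $n=N-1$ and $r=s+1$. Let $u^{(a)}$ denote $u$ with $u_a$ omitted, and put

$$D_a=\sum_H\bar f_H\det\big(\Gamma_b(m)\big)_{b\ne a,\;m\in H}.$$

The polynomials $g_b$, $b\ne a$, are obtained from $z^i(z-u_a)$, $0\le i<s$, by a matrix of determinant $\pm\Delta(u^{(a)})$. Therefore

$$P(u_a)=\pm\frac{D_a}{\Delta(u^{(a)})}\prod_{b\ne a}\sqrt{W_b}.$$

Lagrange interpolation gives the exact formula

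$$P=\frac{\prod_b\sqrt{W_b}}{\Delta(u)}\sum_ay_a\,g_a,\qquad y_a=\pm\frac{D_a}{\sqrt{W_a}}.\tag{11}$$

*The law of the measured positions.* Relative to the $n$-particle ground state, the measured positions have density

$$\frac{\|P\Lambda\|^2}N=\frac1N\sum_{m=0}^{N+s-1}\big|[P\Lambda]_m\big|^2.$$

Adjoin to $\mathsf R$ an independent uniform $p_0\in(0,1)$, and put $m_0=\lfloor p_0(N+s)\rfloor$. The physical law of the positions is then obtained by weighting $\mathsf R$ with

$$\mathcal D=\frac{N+s}{NT}\,\big|[P\Lambda]_{m_0}\big|^2=\frac{1+o_P(1)}{r!}\Big|\sum_a\pm D_a\Gamma_a(m_0)\Big|^2,$$

where we used (6) and (11).

For almost every $p_0$, Lemma 3 shows that the $\Gamma_a(m_0)$ become independent standard complex Gaussians, independent of $u$, the $B_a$ and the $D_a$. Averaging over them turns the limiting weight into $\sum_a|D_a|^2/r!$.

Each $D_a$ is multilinear in the conditionally independent vectors $\Gamma_b$. By (8), its conditional second moment in the limit is $s!\,\rho(u^{(a)})$. Given $u$ and the $B_a$, the limiting weight therefore has mean

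$$\frac1r\sum_a\rho(u^{(a)}).\tag{12}$$

This integrates to one, so we may pass to the limit in the weighted law. In that limit $u$ has density (12), and the $B_a$ remain independent Brownian motions, independent of $u$. Every $D_a$ is almost surely nonzero.

*The zeros.* Let $*$ be the index of the smallest $W_a$. By Lemma 2, for $a\ne *$,

$$\sigma^{-1}\ln|y_*/y_a|\longrightarrow\max B_a-\max B_*>0.\tag{13}$$

So $\sum_ay_ag_a/y_*$ approaches $g_*$. By Rouché's theorem, $P$ has exactly one zero $w_a$ near each $u_a$ with $a\ne*$. In the limit, the index $*$ is uniform and independent of $u$. Together with (12), this proves (a).

The equation $\sum_by_b/(w_a-u_b)=0$ gives $w_a-u_a=-(y_a/y_*)(u_a-u_*)(1+o(1))$. Hence

$$\kappa_a=\operatorname{Re}\Big[\frac{y_a}{y_*}\Big(1-\frac{u_*}{u_a}\Big)\Big]+o\big(|y_a/y_*|\big).\tag{14}$$

For gray states, the limiting Gaussian law is invariant under separate rotations $\Gamma_b\mapsto e^{i\varphi_b}\Gamma_b$. So is the weight $\sum_a|D_a|^2$. These rotations multiply $D_a/D_*$ by $e^{i(\varphi_*-\varphi_a)}$. The phases of the ratios $y_a/y_*$ are therefore asymptotically independent and uniform, also conditionally on $u$ and the $B_a$.

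By (14), the signs of the $\kappa_a$ are independent and fair, and $\ln|\kappa_a|-\ln|y_a/y_*|$ is bounded in probability. Now (b) follows from (13), because $\max B_a$ is distributed as the absolute value of a standard Gaussian.

For symmetric states, the occupied modes are symmetric about their center. Then $v^{-s/2}P(v)$ is real on the circle, up to a constant phase, and the zeros of $P$ are invariant under $w\mapsto1/\bar w$. There is only one zero near each $u_a$, so it lies on the circle. This proves (c). ∎

The limit in (b) does not depend on the coefficients $f_H$, and time evolution changes only their phases. By taking subsequences, (b) therefore holds for a gray wave packet at any sequence of times $t_N$, however large.

### A. Single solitons

Take a one-hole eigenstate whose momentum per particle tends to a value in $(0,2\pi/L)$ other than $\pi/L$. For independent Gaussians $G,G'$ we have $\big||G|-|G'|\big|=\min(|G+G'|,|G-G'|)$, and the two entries are independent. Theorem 1 thus gives, for $y\ge0$,

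$$\Pr\big[\xi<L\,e^{-y\sqrt{\ln N}}\big]\longrightarrow\operatorname{erfc}^2\big(y/\sqrt2\big).$$

The flip is sharp on the scale of the ring, but it is wider than $LN^{-\varepsilon}$ for every $\varepsilon>0$. The winding numbers $0$ and $1$ each have limiting probability $\frac12$, whatever the momentum. At momentum per particle exactly $\pi/L$, the width is zero. In neither case is it of order $L/N$.

### B. Double solitons

Two holes whose quantum numbers differ by a fixed $d$ have $\rho=1-\cos(2\pi d\,\Delta x/L)$. In Theorem 1(a), the extra uniform point is the deleted one with probability $\frac13$. Otherwise the distance between the flips is uniform. The limiting density of this distance is therefore

$$\frac2L\Big[1-\frac13\cos\frac{2\pi d\,\Delta x}L\Big],\qquad0\le\Delta x\le\frac L2.$$

For $d=1$, this is the large-$N$ limit of the strong-coupling histograms computed for $N=6$ and $8$ in [3]. For holes with different limits $p_i$, the distance is uniform.

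## IV. Soliton positions

### A. Dynamics

We now define soliton positions from a complete configuration of $N$ particles. Let $Q$ be the monic polynomial of degree $s$ that satisfies

$$[Q\Lambda_N]_m=0\qquad\text{for }\lfloor N/2\rfloor<m\le\lfloor N/2\rfloor+s.\tag{15}$$

This is Prony's classical method, applied to the coefficients of $\Lambda_N$. The determinant of the linear system is one of those in (1), so it is nonzero almost everywhere.

Let $\Theta$ be the unordered collection of zeros of $Q$, projected radially onto the circle. It is a function of the particle positions and does not depend on the state. For a permutation-symmetric set $\Omega$ of $s$-tuples, the projector $\mathbf 1_\Omega(\Theta)$ asks whether the solitons lie in $\Omega$. This measurement removes no particles.

**Theorem 2.** *Start from an admissible state $\Psi_f$. Let $\Omega_1,\dots,\Omega_l$ be fixed permutation-symmetric sets whose boundaries have measure zero. After successive waiting times $t_1,\dots,t_l$, measure whether $\Theta\in\Omega_j$. The probability that all answers are positive is*

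$$\big\|\mathbf 1_{\Omega_l}e^{-it_l\hat H_0}\cdots\mathbf 1_{\Omega_1}e^{-it_1\hat H_0}f\big\|^2+o(1)$$

*as $N\to\infty$, uniformly in all $t_1,\dots,t_l$.*

*Proof.* Use $\mathsf R$ with $n=N$ and $r=s$. Write $Q=g+\sum_ay_ag_a$. Condition (15) becomes

$$\sum_ay_a\sqrt{W_a}\,\Gamma_a(m)=-[g\Lambda]_m=O_P(1).$$

The limiting determinant of $(\Gamma_a(m))$ has conditional second moment $|\Delta(u)|^2>0$, so it is almost surely nonzero. Thus $y_a=o_P(1)$, and $\Theta$ approaches $u$.

Next we show that, for every fixed real symmetric trigonometric polynomial $\chi$,

$$\|\chi(\Theta)\Psi_f-\Psi_{\chi f}\|\to0.\tag{16}$$

By (6), $A_f(\Lambda)/\sqrt T$ equals

$$D_f=\int\overline{f(v)}\,\prod_a\frac{g_a(v_a)\Lambda(v_a)}{\sqrt{W_a}}\,dv$$

times a factor of modulus $1+o_P(1)$ that does not depend on $f$. Inserting $v_a^j$ into the integral replaces $\Gamma_a(m)$ by $\Gamma_a(m-j)$. Since

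$$\Gamma_a(m-1)-u_a\Gamma_a(m)=[g\Lambda]_m/\sqrt{W_a}=o_P(1),$$

we obtain $D_{\chi f}=\chi(u)D_f+o_P(1)=\chi(\Theta)D_f+o_P(1)$.

The squared norm in (16) is $\mathbb E_{\mathsf R}\big[|\chi(\Theta)A_f-A_{\chi f}|^2/T\big]$. The integrand tends to zero in probability. It is bounded by a constant times a finite sum of eigenstate densities $|A_H|^2/T$. Each of these has mean one and, by (8), a limit of mean one. They are thus uniformly integrable, which proves (16). Only finitely many $H$ occur, so (16) is uniform over bounded coefficients $f_H$.

Now take a projector $\mathbf 1_\Omega$. Choose real symmetric trigonometric polynomials $\chi,\chi'$ with $|\mathbf 1_\Omega-\chi|\le\chi'$ and $\|\chi'\|$ as small as we wish. Two applications of (16) give

$$\|\mathbf 1_\Omega(\Theta)\Psi_f-\Psi_{\chi f}\|\le\|\chi'\|\,\|f\|_\infty+o(1).$$

Also $\|\mathbf 1_\Omega f-\chi f\|\le\|\chi'\|\,\|f\|_\infty$.

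The function $\chi f$ again involves finitely many hole sets with bounded coefficients. By (2), evolution changes only the phases of these coefficients, so its supremum norm is bounded uniformly in time. We can therefore repeat the argument $l$ times, choosing each pair $\chi,\chi'$ independently of the times. The exact evolutions and projectors are contractions, so the errors add. ∎

As an example, take a one-hole eigenstate with hole momentum $k$. Suppose a first measurement finds the soliton in an arc $I$ whose length $\ell$ is a fixed fraction of $L$. At time $t$, its position is asymptotically distributed with density

$$\ell^{-1}\big|(e^{it\partial_x^2}\mathbf 1_I)(x-2kt)\big|^2.$$

The soliton moves rigidly with velocity $2k$ for $t\ll\ell^2$, then spreads, and revives at $t=L^2/2\pi$. At fixed density these times grow as $N^2$. Such behavior was known for the mean density of specially prepared packets [6,7]. Theorem 2 shows that it governs the outcomes of successive measurements in individual runs that start from one eigenstate. For $s\ge2$ it also covers collisions.

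### B. Accuracy of a single image

The most sharply localized one-hole state is the equal-weight superposition of the type introduced by Sato *et al.* [5],

$$f(v)=\frac1{\sqrt{N+1}}\sum_{m=0}^N(v\bar u)^m,\qquad u=e^{2\pi ix_0/L}.$$

Its mean density has a notch of width $L/N$ at $x_0$. A single image determines $x_0$ much less accurately.

**Theorem 3.** *Let $x_0$ be uniform and unknown, and fix $0<\nu<1$. Over all estimators based on one measurement of the $N$ positions, the largest probability of finding $x_0$ to within $LN^{-\nu}$ converges to*

$$\frac2\pi\arccos\sqrt\nu .$$

*Proof.* By (1), $|A_f|^2=|\Lambda(u)|^2/(N+1)$. Given the image, $u$ has the law $\mu$ with density $|\Lambda|^2/\|\Lambda\|^2$.

Take $n=N$, $M=N-1$ and $r=1$. Averaging over $\eta$ shows that $(u,\alpha)$ has exactly the law $\mathsf R$. The event $\|\Lambda\|^2\le\varepsilon\|F_M\|^2$ has probability at most $\varepsilon\,\mathbb E\|F_M\|^2/(N+1)=\varepsilon/2$. Outside this event, the density of $\mu$ is at most $(4/\varepsilon)|h_1|^2$, because $|\Lambda|\le2|F_M|$.

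Let $I_j(u)$ be the arc of points within $jLN^{-\nu}$ of $x_0$, for $j=1,2$. In (7) we have $k(z)\ge N^\nu/C$ inside this arc and $k(z)\le CN^\nu$ outside it.

Let $\tau_*$ be the almost surely unique time at which $B_1$ attains its maximum. By (7) and Lemma 2(i),(ii), the mass outside the arc vanishes when $\tau_*>\nu$, and the mass inside vanishes when $\tau_*<\nu$. Thus $\mu(I_j(u))$ converges in law to $\mathbf 1_{\tau_*>\nu}$. Lévy's arcsine law gives $\Pr(\tau_*>\nu)=\frac2\pi\arccos\sqrt\nu$.

An estimator drawn from $\mu$ succeeds with probability equal to the mean of $\mu(I_1(u))$, so it attains this limit.

Conversely, if an estimator $\hat u$ succeeds, then $I_1(\hat u)\subset I_2(u)$. Given the image, the points $u$ for which it succeeds and $\mu(I_2(u))\le\varepsilon$ therefore have $\mu$-measure at most $\varepsilon$. Its success probability is at most $\varepsilon+\Pr[\mu(I_2(u))>\varepsilon]$. Let $N\to\infty$ and then $\varepsilon\to0$. ∎

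## V. Conclusions

Hole states of impenetrable bosons display solitons in single shots at arbitrarily large $N$, although no mean-field description applies. Each hole gives one phase flip. The soliton positions can be read from the particle positions, and they behave as coordinates of free quantum particles at all times.

One mechanism explains the statistics. Around each vacancy, the density fluctuations on successive length scales add up to a Brownian motion in the logarithm of the scale. The heights of the Brownian maxima fix the widths of the flips. The location of the maximum fixes the accuracy of an image.

The large parameter is only $\sqrt{\ln N}$, so small systems need not be close to these limits, and we have not proved rates of convergence. Theorem 2 concerns a particle-conserving measurement. It does not describe the evolution of the few particles that remain after the destructive first measurement used in [3]. That problem, and the extension to finite repulsion, are not settled here.
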